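\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\bE}{\mathbf E}
\newcommand{\F}{\mathcal F}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\eps}{\varepsilon}

\title{Locality up to dimension for directed polymers\\ on transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the critical point of the directed polymer in random environment behaves under local convergence of transitive graphs. If graphs of growth dimension $k\ge3$ converge to $G$, their critical inverse temperatures converge to the threshold for boundedness in $L^{1+2/k}$ of the partition function of $G$. This threshold is the critical point of $G$ if $G$ has dimension $k$. If the dimension of $G$ is larger, it is strictly smaller (unless it is infinite). So the analogue of Schramm's locality conjecture fails for polymers, already for thick slabs in $\Z^4$. For limits of polynomial growth or of positive entropy, a jump of dimension is the only obstruction.
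\end{abstract}

\section{Introduction}

Schramm's locality conjecture \cite{BNP} predicts that the percolation threshold of a transitive graph can be read off a large ball, once one-dimensional graphs are excluded. It is now a theorem \cite{EH}, and its oldest instance is the convergence of slab thresholds in $\Z^d$ \cite{GM}. For percolation, large-scale geometry decides whether there is a transition, but not where it is.

We answer the same question for the directed polymer in random environment, whose study on general graphs was undertaken in \cite{CSZ}. Here large-scale geometry does move the critical point, through a single integer: the growth dimension. The proof has two main parts.
\begin{itemize}
\item We give a finite-size criterion for each phase. Both are stated in terms of $p$-th moments of partition functions in a ball. On a graph of dimension $k$, one applies for $p>1+2/k$ and the other for $p=1+2/k$.
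\item We show that the two criteria leave no gap. This uses a localization estimate and a form of sprinkling: a small decrease of $\beta$ buys a small increase of $p$.
\end{itemize}

\subsection{Statement of the locality problem}

\paragraph{Transitive graphs.}
All graphs are infinite, connected, locally finite and vertex-transitive. We write $B(r)$ for the ball of radius $r$ around a root $o$. We write $G_n\to G$ if, for each $r$, the rooted balls of radius $r$ in $G_n$ and $G$ are isomorphic for large $n$. If $G$ has polynomial growth, then $|B(r)|\asymp r^d$ for an integer $d$ \cite{Tr}, and we set $\dim G=d$. Otherwise we set $\dim G=\infty$.

Let $X$ be the simple random walk from $o$, with expectation $\bE$ and transition matrix $P$. Let $H_n$ be the entropy of $X_n$. We say that $G$ has \emph{positive entropy} if $\lim H_n/n>0$. Every nonamenable graph has positive entropy, and positive entropy implies $\dim G=\infty$.

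\paragraph{Directed polymers.}
Fix a non-constant real random variable $\omega$ such that $\lambda(\beta)=\log\E[e^{\beta\omega}]$ is finite for all $\beta\ge0$. Attach independent copies $\omega_{t,x}$ to all times $t\ge1$ and vertices $x$, and set
\[
\xi_{t,x}=e^{\beta\omega_{t,x}-\lambda(\beta)},\qquad
W_n=\bE\Big[\prod_{t=1}^n\xi_{t,X_t}\Big].
\]
This is a positive martingale. \emph{Weak disorder} holds if its limit $W_\infty$ is positive with positive probability, and \emph{strong disorder} holds otherwise. See \cite{Co} for background. For $p\in(1,2]$, define
\[
\beta_c(G)=\sup\{\beta:\text{weak disorder holds}\},\qquad
\beta_p(G)=\sup\{\beta:\sup_n\E[W_n^p]<\infty\}.
\]
The critical point $\beta_c$ is finite, for instance, when $\omega$ is Gaussian.

\begin{question}[Locality for directed polymers]\label{q:loc}
If $G_n\to G$, what is the limit of $\beta_c(G_n)$? When is it $\beta_c(G)$?
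\end{question}

Graphs of dimension at most $2$ have $\beta_c=0$ (see Section~\ref{s:strong}). They play the role of the one-dimensional graphs in percolation. The direct analogue of Schramm's conjecture is therefore that $\beta_c(G_n)\to\beta_c(G)$ whenever $\dim G_n\ge3$. We know of no earlier result on this, even for the slabs $\Z^3\times\Z/n\Z\to\Z^4$.

\subsection{The exponent $1+2/d$}

The closest earlier work concerns the single graph $\Z^d$. Let $p^*(\beta)$ be the supremum of the $p$ for which $(W_n)$ is bounded in $L^p$.

\begin{thm}[Junk, Junk--Lacoin \cite{J2,J3,JL1,JL2,JL3}]
On $\Z^d$ with $d\ge3$, weak disorder implies $p^*(\beta)\ge1+2/d$. If $\beta_c<\infty$, then $p^*(\beta_c)=1+2/d$.
\end{thm}

We do not use this theorem, but we adapt several ideas from its proof. They are credited where they appear, and proved again, since the published versions are written for $\Z^d$.

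\subsection{Main results}

\begin{thm}\label{t:main}
Let $k\ge3$ be an integer. If $G_n\to G$ and $\dim G_n=k$ for all $n$, then
\[
\beta_c(G_n)\xrightarrow[n\to\infty]{}\beta_{1+2/k}(G).
\]
\end{thm}

Nothing is assumed about $G$. The next theorem compares this limit with $\beta_c(G)$.

\begin{thm}\label{t:strict}
\begin{enumerate}
\item[(i)] If $3\le d=\dim G<\infty$, then $\beta_c(G)=\beta_{1+2/d}(G)$.
\item[(ii)] If $k$ is an integer with $3\le k<\dim G$ and $\beta_{1+2/k}(G)<\infty$, then
\[
\beta_{1+2/k}(G)<\beta_{1+2/(k+1)}(G)\le\beta_c(G).
\]
\end{enumerate}
\end{thm}

\begin{rem}
With Lemma~\ref{l:sprinkle}, part (i) gives $p^*(\beta)>1+2/d$ for all $\beta<\beta_c$. On $\Z^d$, this was conjectured in \cite{J3} and proved there for finitely supported $\omega$. The recent preprints \cite{JL4,JL5} treat the whole weak disorder phase of $\Z^d$, and we claim no priority for that special case. Our contribution is the comparison between different graphs.
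\end{rem}

\begin{thm}\label{t:infty}
If $G_n\to G$ and $\dim G_n\to\infty$, then $\liminf\beta_c(G_n)\ge\beta_c(G)$. If moreover $G$ has positive entropy, then $\beta_c(G_n)\to\beta_c(G)$.
\end{thm}

\begin{coro}\label{c:iff}
Suppose that $3\le\dim G<\infty$ or that $G$ has positive entropy, and that $\beta_c(G)<\infty$. If $G_n\to G$, then
\[
\beta_c(G_n)\to\beta_c(G)\quad\Longleftrightarrow\quad\dim G_n\to\dim G .
\]
\end{coro}

In the following examples, $\omega$ is a standard Gaussian.

\begin{description}
\item[Example 1:] For $3\le k<d$, the critical points of the slabs $\Z^k\times(\Z/n\Z)^{d-k}$ converge to $\beta_{1+2/k}(\Z^d)$. These limits increase strictly with $k$, and all lie strictly below $\beta_c(\Z^d)$. The loss is substantial: by Proposition~\ref{p:gap},
\[
\lim_{d\to\infty}\ \lim_{n\to\infty}\
\frac{\beta_c\big(\Z^k\times(\Z/n\Z)^{d-k}\big)}{\beta_c(\Z^d)}=\sqrt{\frac{k}{k+2}} .
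\]
\item[Example 2:] The standard Cayley graph $G$ of the Heisenberg group on four generators has dimension $6$. Dividing by the subgroup of index $n$ of the centre gives graphs of dimension $4$. Their critical points converge to $\beta_{3/2}(G)$, while $\beta_c(G)=\beta_{4/3}(G)$ is strictly larger.
\item[Example 3:] Let $F$ be free of rank $k\ge3$, and let $N_n$ be decreasing normal subgroups of finite index with trivial intersection. The Cayley graphs of $F/(N_n\cap[F,F])$ have dimension $k$ and converge to the $2k$-regular tree. Locality fails for this sequence. It holds for every sequence of superpolynomial growth converging to the same tree.
\end{description}

\subsection{Questions}

One case of Question~\ref{q:loc} is not settled here.

\begin{question}
Does the second assertion of Theorem~\ref{t:infty} hold when $G$ has superpolynomial growth and zero entropy?
\end{question}

Our proof gives no rate. The first case to examine is that of slabs.

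\begin{question}
How fast does $\beta_c(\Z^3\times\Z/n\Z)$ converge to $\beta_{5/3}(\Z^4)$?
\end{question}

\subsection{Organization of the paper}

Section~\ref{s:moments} collects the tools and reduces Theorem~\ref{t:main} to three lemmas, proved in Sections~\ref{s:weak}, \ref{s:local} and~\ref{s:strong}. Section~\ref{s:strict} contains the proof of Theorem~\ref{t:strict}, and Section~\ref{s:infty} those of Theorem~\ref{t:infty} and Corollary~\ref{c:iff}.

\section{Moments and locality}\label{s:moments}

\subsection{Setting and notation}

Let $\F_n$ be generated by the environment up to time $n$. Let $Z_n(x)$ be the contribution to $W_n$ of the paths with $X_n=x$. Viewing $Z_n$ as a row vector, we have $Z_{n+1}(x)=\xi_{n+1,x}\,Z_nP(x)$. The matrix $P$ is symmetric, so it contracts every $\ell^p$ norm.

A superscript $(m,y)$ refers to the polymer started from $y$ at time $m$. Thus $W_{m+n}=\sum_yZ_m(y)W_n^{m,y}$, where each $W_n^{m,y}$ is independent of $\F_m$ and distributed as $W_n$. By Jensen's inequality,
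\begin{equation}\label{e:sub}
\E[W_{m+n}^p\mid\F_m]\le W_m^p\,\E[W_n^p]\qquad(p\ge1).
\end{equation}
All these moments are finite, and nondecreasing in time. Put
\[
\sigma^2=\operatorname{Var}\xi,\qquad \nu_n=Z_nP/W_n,\qquad I_n=\sum_x\nu_n(x)^2 .
\]
Given $\F_n$, the ratio $W_{n+1}/W_n=\sum_x\nu_n(x)\xi_{n+1,x}$ has mean $1$ and variance $\sigma^2I_n$.

\paragraph{Point-to-point moments.}
Define $b_n(p)=\sum_x\E[Z_n(x)^p]$. Since $(\sum a_i)^p\ge\sum a_i^p$ for $p\ge1$ and $a_i\ge0$,
\begin{equation}\label{e:super}
b_m(p)\,b_n(p)\le b_{m+n}(p)\le\E[W_{m+n}^p].
\end{equation}
In particular, \emph{boundedness in $L^p$ implies $b_T(p)\le1$ for all $T$}. The quantities $b_T(p)$ and $\E[W_T^p]$ are continuous in $\beta$, and depend on the graph only through the ball of radius $T$.

\paragraph{The second moment.}
Expanding over the meeting times of two independent walks gives, with $t_0=0$,
\begin{equation}\label{e:L2}
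\E[W_n^2]=\sum_{j\ge0}\sigma^{2j}\sum_{0<t_1<\dots<t_j\le n}\ \prod_{i=1}^jP^{2(t_i-t_{i-1})}(o,o).
\end{equation}
Let $U_L=\sum_{t=1}^LP^{2t}(o,o)$ and $U=U_\infty$. Then $(W_n)$ is bounded in $L^2$ if and only if $\sigma^2U<1$. The variance $\sigma^2$ is continuous and strictly increasing in $\beta$ (see the proof of Lemma~\ref{l:sprinkle}). Hence $\sigma^2U>1$ for $\beta>\beta_2$.

\paragraph{The size-biased measure.}
We use the spine description of \cite{Bi}. Under $\tP$, sample a simple random walk $X$. Given $X$, the weights are independent. Those at the points $(t,X_t)$ have the size-biased law of $\xi$, and the others have the law of $\xi$. For $\F_n$-measurable $f\ge0$,
\[
\tE[f\,\mathbf 1_{X_n=x}]=\E[f\,Z_n(x)],\qquad \tE[f]=\E[f\,W_n].
\]
Given the walk and the environment up to time $m$, the future seen from $(m,X_m)$ again has law $\tP$, up to an automorphism.

\subsection{Toolbox}

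\begin{lemma}\label{l:heat}
For all integers $k$ and $D$, there are constants $c=c(k)>0$ and $A=A(k,D)$ such that every graph of degree $D$ and dimension at least $k$ satisfies
\[
|B(r)|\ge cr^k\quad(r\ge1),\qquad \sup_{x,y}P^t(x,y)\le At^{-k/2}\quad(t\ge1).
\]
\end{lemma}

\begin{proof}
The volume bound is due to Tessera and Tointon \cite[Corollary 1.5]{TT}; see also \cite[Corollary 6.2]{LMTT}. By \cite[Corollary 6.6]{LO}, it implies the second bound for the lazy kernel $\bar P=(\mathrm{Id}+P)/2$. To conclude, note that $\sup_{x,y}P^t(x,y)$ is nonincreasing in $t$ and equals $P^{t}(o,o)$ for even $t$. Keeping the even terms in the binomial expansion of $\bar P^{2s}$ gives $P^{2s}(o,o)\le2\bar P^{2s}(o,o)$.
\end{proof}

The next lemma is our sprinkling inequality. Hypercontractivity was used for a similar purpose in \cite{J3}, for finitely supported $\omega$. We display the dependence on $\beta$ as a superscript, and write $\Ent F=\E[F\log F]-\E[F]\log\E[F]$.

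\begin{lemma}\label{l:sprinkle}
Let $0\le\beta<\beta'$. There is $\delta>0$ with the following property. For every $p\in[1,2]$, and every polynomial $F$ in finitely many weights that is affine in each variable and has nonnegative coefficients,
\begin{equation}\label{e:hyper}
\|F(\xi^\beta)\|_q\le\|F(\xi^{\beta'})\|_p,\qquad q=1+(1+\delta)(p-1).
\end{equation}
Moreover, $(1+\delta)\Ent F(\xi^\beta)\le\Ent F(\xi^{\beta'})$.
\end{lemma}

\begin{proof}
For $(s,q)\in[0,1]\times[1,3]$, define $\varphi=\varphi_{s,q}$ on $(0,\infty)$ by $\varphi(1)=\varphi'(1)=0$ and $\varphi''(x)=(1+s(x-1))^{q-2}$. It is strictly convex, $0\le\varphi(x)\le1+x^3$, and
\[
(1+s(x-1))^q=1+qs(x-1)+q(q-1)s^2\varphi(x).
\]
By dominated convergence, $h(s,q,\beta)=\E[\varphi(\xi^\beta)]$ is continuous in $(s,q)$.

The difference $\xi^{\beta'}-\xi^\beta$ has the sign of $\omega-a$ for some real $a$. Let $x_0=e^{\beta a-\lambda(\beta)}$. Then
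\[
\varphi(\xi^{\beta'})-\varphi(\xi^\beta)\ge\varphi'(\xi^\beta)(\xi^{\beta'}-\xi^\beta)\ge\varphi'(x_0)(\xi^{\beta'}-\xi^\beta),
\]
and the first inequality is strict when $\omega\ne a$. The right-hand side is centred, so $h(s,q,\beta)<h(s,q,\beta')$. For $q=2$, this says that $\sigma^2$ is strictly increasing. Next,
\[
\log\|1+s(\xi^\beta-1)\|_q=(q-1)s^2g(s,q,\beta),\qquad
g(s,q,\beta)=\int_0^{h(s,q,\beta)}\frac{dy}{1+q(q-1)s^2y}.
\]
The function $g$ is continuous in $(s,q)$, and $g(s,q,\beta)<g(s,q,\beta')$ on the whole compact set $[0,1]\times[1,3]$. So there is $\delta\in(0,1]$ such that $(1+\delta)g(s,q,\beta)\le g(s,p,\beta')$ for all $s\in[0,1]$ and $p\in[1,2]$, with $q$ as in \eqref{e:hyper}. By homogeneity, this is \eqref{e:hyper} for one variable.

We finish by the usual induction on the number of variables. Write $F=F_0+F_1\xi$, where $\xi$ is the last variable. The one-variable case and Minkowski's integral inequality (for $p\le q$) give
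\[
\|F(\xi^\beta)\|_q
\le\Big\|\,\|F_0^\beta+F_1^\beta\xi^{\beta'}\|_{L^p(\text{last})}\Big\|_{L^q(\text{others})}
\le\Big\|\,\|F_0^\beta+F_1^\beta\xi^{\beta'}\|_{L^q(\text{others})}\Big\|_{L^p(\text{last})}.
\]
Apply the induction hypothesis for each value of the last variable. Finally, \eqref{e:hyper} is an equality at $p=1$, and differentiating there gives the entropy inequality.
\end{proof}

On $\Z^d$, the following fact is due to Junk \cite{J1} for bounded $\omega$, and to Junk and Lacoin \cite{JL2} in general.

\begin{lemma}\label{l:Lp}
Weak disorder holds if and only if $(W_n)$ is bounded in $L^p$ for some $p>1$.
\end{lemma}

\begin{proof}
Boundedness in $L^p$ gives $\E[W_\infty]=1$. Conversely, assume weak disorder and $\beta>0$. Since $\E[W_\infty\mid\F_n]=\E[W_\infty]\,W_n$, the martingale is uniformly integrable. Let $\tau$ be the first time at which $W_n\ge v$, with $v>1$ so large that
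\[
\E[W_\tau;\tau<\infty]=\E[W_\infty;\tau<\infty]<1 .
\]
We claim that $\E[W_\tau^2;\tau<\infty]<\infty$. Let $\Delta_n=W_{n+1}-W_n$ and
\[
S_N=\E[W_{\tau\wedge N}^2]=1+\sigma^2\,\E\sum_{n<\tau\wedge N}W_n^2I_n .
\]
Expanding the fourth power gives $\E[\Delta_n^4\mid\F_n]\le CW_n^4I_n$. Let $K\ge v$. Either $W_{\tau\wedge N}\le v+K$, or the last increment $\Delta$ exceeds $K$, in which case $W_\tau^2\le4\Delta^4/K^2$. Therefore
\[
S_N\le(v+K)^2+4Cv^2K^{-2}\sigma^{-2}S_N .
\]
Taking $K$ large bounds $S_N$ uniformly in $N$, which proves the claim.

By dominated convergence, $a=\E[W_\tau^p;\tau<\infty]<1$ for some $p>1$. Applying \eqref{e:sub} at time $\tau$ gives $\E[W_N^p]\le v^p+a\,\E[W_N^p]$, so $\E[W_N^p]\le v^p/(1-a)$.
\end{proof}

Lemmas~\ref{l:sprinkle} and~\ref{l:Lp} show that weak disorder and boundedness in $L^p$ are preserved when $\beta$ decreases. They also give $\beta_c=\sup_{p>1}\beta_p$.

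\subsection{Proof of Theorem~\ref{t:main}}

As for percolation \cite{MT,CMT}, we verify a finite-size criterion in $G$ and transfer it to graphs with the same large ball. The first lemma does this for weak disorder.

\begin{lemma}\label{l:weak}
Let $k\ge3$ be an integer, $p\in(1+2/k,2]$ and $\beta>0$. Assume that $(W_n)$ is bounded in $L^p$ on $G$ at $\beta$. Then there are $T\ge1$ and $\beta'>\beta$ such that $(W_n)$ is bounded in $L^p$ at $\beta'$ on every graph of dimension at least $k$ with the same ball of radius $T$ as $G$.
\end{lemma}

The second lemma says that the divergence of moments can be seen in a finite ball.

\begin{lemma}\label{l:local}
Let $\beta>\beta_2(G)$, $p\in(1,2)$ and $q>p$. If $b_T(q)\le1$ for all $T$, then $(W_n)$ is bounded in $L^p$.
\end{lemma}

The third is the criterion for strong disorder.

\begin{lemma}\label{l:strong}
Let $k$ be an integer with $\dim G\le k$. If $b_T(1+2/k)>1$ for some $T$, then strong disorder holds.
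\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $p=1+2/k<2$. Suppose first that $0<\beta<\beta_p(G)$. By Lemma~\ref{l:sprinkle}, $(W_n)$ is bounded on $G$ at $\beta$ in $L^q$, for some $q\in(p,2]$. Lemma~\ref{l:weak} then gives $\beta_c(G_n)>\beta$ for large $n$.

Suppose now that $\beta>\beta_p(G)$. We claim that $b_T(p)>1$ on $G$ for some $T$. If not, take $\beta_0\in(\beta_p(G),\beta)$. Lemma~\ref{l:sprinkle} provides $q>p$ such that, for all $T$,
\[
\sum_x\|Z_T^{\beta_0}(x)\|_q^q\le\sum_x\|Z_T^{\beta}(x)\|_p^q\le\sum_x\|Z_T^{\beta}(x)\|_p^p\le1 .
\]
Since $\beta_0>\beta_p(G)\ge\beta_2(G)$, Lemma~\ref{l:local} shows that $(W_n)$ is bounded in $L^p$ at $\beta_0$. This contradicts $\beta_0>\beta_p(G)$ and proves the claim. For large $n$, $b_T(p)$ has the same value on $G_n$ as on $G$. By Lemma~\ref{l:strong}, $\beta_c(G_n)\le\beta$.
\end{proof}

\section{Proof of Lemma~\ref{l:weak}}\label{s:weak}

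\subsection{A renewal inequality}

We split a pair of paths at their first meeting after time $T$. For $T=0$ this is the argument of \cite{CC}. Grouping nearby meetings into blocks is an idea of \cite{J3}.

\begin{lemma}\label{l:renewal}
Let $p\in(1,2]$ and $T\ge0$. On any graph, $(W_n)$ is bounded in $L^p$ provided that
\[
\rho_T:=\E[\xi^p]\sum_{t\ge1}\sum_x\E\big[(Z_TP^t(x))^p\big]<1 .
\]
\end{lemma}

\begin{proof}
Let $n>T$. Write $W_n^2$ as an expectation over two independent walks, and decompose according to their first meeting point $(T+t,x)$ after time $T$:
\[
W_n^2=V_n+\sum_{t=1}^{n-T}\sum_xV_{t,x}\;\xi_{T+t,x}^2\;\big(W_{n-T-t}^{T+t,x}\big)^2 .
\]
Here $V_n$ is the contribution of pairs that do not meet during $(T,n]$, and $V_{t,x}$ involves only the weights before time $T+t$. The three factors in each term are independent. After time $T$ and before they meet, the two paths collect distinct weights of mean $1$. Hence
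\[
\E[V_n\mid\F_T]\le W_T^2,\qquad \E[V_{t,x}\mid\F_T]\le(Z_TP^t(x))^2 .
\]
The function $u\mapsto u^{p/2}$ is subadditive and concave. It follows that $\E[W_n^p]\le\E[W_T^p]+\rho_T\,\E[W_n^p]$.
\end{proof}

\subsection{The finite-size criterion}

Let $D$ be the degree of $G$, and let $A=A(k,D)$ be given by Lemma~\ref{l:heat}. Consider a graph of degree $D$ and dimension at least $k$. By contraction, $\|Z_TP^t\|_{\ell^p}\le\|Z_T\|_{\ell^p}$. By convexity,
\[
\|Z_TP^t\|_{\ell^p}^p\le W_T^p\sum_xP^t(o,x)^p\le W_T^p\,(At^{-k/2})^{p-1}.
\]
So, for every integer $R\ge1$,
\begin{equation}\label{e:FC}
\rho_T\le\E[\xi^p]\Big(R\,b_T(p)+\E[W_T^p]\sum_{t>R}(At^{-k/2})^{p-1}\Big).
\end{equation}
The series converges because $p>1+2/k$. The right-hand side is continuous in $\beta$, and for $T\ge1$ it depends only on the ball of radius $T$. It therefore suffices to make it smaller than $1$ for the graph $G$ and the parameter $\beta$.

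Since $\E[W_T^p]$ is bounded, we can choose $R$ so that the second term contributes less than $1/2$ for all $T$. It remains to show that $b_T(p)\to0$. Let $M_T=\max_xZ_T(x)$, and let $x^*$ be an $\F_T$-measurable maximizer of $Z_TP$. Then $Z_TP(x^*)\ge M_T/D$. Conditioning on $\F_T$ and $\xi_{T+1,x^*}$ gives
\[
\|W_{T+1}-W_T\|_p\ge D^{-1}\|\xi-1\|_p\,\|M_T\|_p .
\]
The martingale converges in $L^p$, so $\|M_T\|_p\to0$. By H\"older's inequality,
\[
b_T(p)\le\E[W_TM_T^{p-1}]\le\|W_T\|_p\,\|M_T\|_p^{p-1}\longrightarrow0 .
\]
This proves Lemma~\ref{l:weak}.\qed

\section{Proof of Lemma~\ref{l:local}}\label{s:local}

Call a time $n$ \emph{localized} if $I_n>\eps$. We show that the localized times control the growth of $\E[W_n^p]$, and then that their contribution is finite. The quadratic form used in the first step comes from \cite{CH,JL1}, and the concatenation used in the second from \cite{J2,JL1}.

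\subsection{Reduction to localized times}

Since $\beta>\beta_2$, we can fix $L$ with $\kappa:=\sigma^2U_L-1>0$. Set
\[
Q_n=\sum_{t=1}^L\|Z_nP^t\|_{\ell^2}^2 .
\]
Recall that $\|Z_nP\|_{\ell^2}^2=W_n^2I_n$. Symmetry and transitivity give
\[
\E\big[\|Z_{n+1}P^t\|_{\ell^2}^2\mid\F_n\big]=\|Z_nP^{t+1}\|_{\ell^2}^2+\sigma^2P^{2t}(o,o)\,W_n^2I_n .
\]
Summing over $t$,
\begin{equation}\label{e:drift}
\E[Q_{n+1}\mid\F_n]\ge Q_n+\kappa W_n^2I_n .
\end{equation}
By contraction, we also have
\[
Q_n\le LW_n^2I_n,\qquad Q_{n+1}\le LW_n^2\sum_x\nu_n(x)^2\xi_{n+1,x}^2 .
\]
Let $Y_n=W_n^{p-2}Q_n$ and $R=W_{n+1}/W_n$. By convexity, $R^{p-2}\ge1-|R-1|$. By Cauchy--Schwarz,
\[
\E\big[|R-1|\,Q_{n+1}\mid\F_n\big]\le C_0W_n^2I_n^{3/2},\qquad C_0=L\sigma\|\xi\|_4^2 .
\]
Together with \eqref{e:drift}, this gives
\begin{equation}\label{e:Y}
\E[Y_{n+1}\mid\F_n]-Y_n\ge W_n^p\big(\kappa I_n-C_0I_n^{3/2}\big).
\end{equation}
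Put
\[
S_N=\sum_{n<N}\E[W_n^pI_n],\qquad \Sigma=\sum_{n\ge0}\E[W_n^p;I_n>\eps].
\]
The inequality $(1+r)^p\le1+pr+r^2$, valid for $r\ge-1$, yields $\E[W_N^p]\le1+\sigma^2S_N$. Sum \eqref{e:Y} over $n<N$, use $0\le Y_n\le LW_n^pI_n$, and split each expectation according to whether the time is localized. Since $I_n\le1$, we obtain
\[
\kappa S_N\le L\eps\,(1+\sigma^2S_N)+C_0\sqrt\eps\,S_N+(L+C_0)\Sigma .
\]
Fix $\eps\in(0,1)$ with $L\eps\sigma^2+C_0\sqrt\eps<\kappa$. It now suffices to prove that $\Sigma<\infty$.

\subsection{Contribution of the localized times}

We first show that, for all $u>0$,
\begin{equation}\label{e:tail}
\P\big(Z_n(x)\ge u\text{ for some }n,x\big)\le u^{-q}.
\end{equation}
We may assume $u>1$. Let $\pi_N$ be the probability that $Z_n(x)\ge u$ for some $n\le N$ and some $x$. At the first such time, restart the polymer from such a point, and repeat. By the strong Markov property, with probability at least $\pi_N^j$ we have $Z_n(x)\ge u^j$ for some $1\le n\le jN$ and some $x$. Markov's inequality gives
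\[
\pi_N^j\le u^{-jq}\sum_{n=1}^{jN}b_n(q)\le jN\,u^{-jq}.
\]
Taking $j$-th roots and letting $j\to\infty$ proves \eqref{e:tail}.

Let $N_u$ be the number of localized times $n$ with $W_n\in[u,2u)$. At a localized time, $\max\nu_n\ge I_n>\eps$. This has two consequences. First, $\max Z_n\ge\max Z_nP\ge\eps W_n$, so \eqref{e:tail} gives
\[
\P(N_u\ge1)\le\min\{1,(\eps u)^{-q}\}.
\]
Second, conditioning on the weight at a maximizer of $\nu_n$ and using concavity,
\[
\E\big[\sqrt{W_{n+1}/W_n}\mid\F_n\big]\le\E\sqrt{1+\eps(\xi-1)}=:1-c<1 .
\]
So the positive supermartingale $\sqrt{W_n}$ loses at least $c\sqrt u$ in conditional mean at each time counted by $N_u$. At the first such time its value is at most $\sqrt{2u}$. Hence $\E[N_u]\le\sqrt2\,c^{-1}\,\P(N_u\ge1)$. Summing over $u=2^j$,
\[
\Sigma\le\frac{\sqrt2}{c}\sum_{j\in\Z}2^{(j+1)p}\min\{1,(\eps2^j)^{-q}\}<\infty,
\]
because $0<p<q$. This proves Lemma~\ref{l:local}.\qed

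\section{Proof of Lemma~\ref{l:strong}}\label{s:strong}

We look for a favourable space-time region which the spine meets with high probability under $\tP$, but which is unlikely to exist anywhere in the diffusive window under $\P$. This strategy is that of \cite{JL1,JL2}.

\subsection{Favourable regions}

Let $p=1+2/k$ and write $b_T(p)=e^a$ with $a>0$. For a large integer $j$, put $m=jT$. By \eqref{e:super} and \eqref{e:sub},
\[
\E[W_m^p]\ge e^{aj},\qquad \E[W_m^{p+1}]\le e^{C_1j},
\]
where $C_1$ does not depend on $j$. The events $\{W_m<1\}$ and $\{W_m>e^{C_1j}\}$ each contribute at most $1$ to $\E[W_m^p]$. So there is $u\in[1,e^{C_1j}]$ with
\[
\E[W_m^p;\,u\le W_m<eu]\ge\frac{e^{aj}-2}{C_1j+1}.
\]
For $j$ large, it follows that
\begin{equation}\label{e:spot}
r:=\tP(W_m\ge u)\ge u^{-2/k}e^{aj/2},\qquad \P(W_m\ge u)\le r/u .
\end{equation}

\subsection{Singularity of the size-biased measure}

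Let $\ell=\lceil j/r\rceil$ and $n=\ell m$. By \eqref{e:spot},
\[
j\le n\le2Tj^2u^{2/k}e^{-aj/2},
\]
and in particular $\log n=O(j)$. Consider the event
\[
\mathcal A=\big\{W_m^{im,x}\ge u\text{ for some }0\le i<\ell\text{ and }x\in B(\sqrt n\log n)\big\}\in\F_n .
\]
Since $\dim G\le k$, a union bound gives
\[
\P(\mathcal A)\le C\ell\,(\sqrt n\log n)^k\,\frac ru\le C'j^{2k+1}e^{-akj/4}\xrightarrow[j\to\infty]{}0 .
\]
Under $\tP$, the events $\{W_m^{im,X_{im}}\ge u\}$ are independent and have probability $r$. The Varopoulos--Carne bound $P^t(o,x)\le2e^{-d(o,x)^2/2t}$ (see \cite{LP}) controls the position of the spine, so
\[
\E[W_n;\mathcal A^c]=\tP(\mathcal A^c)\le(1-r)^\ell+2n\,|B(n)|\,e^{-(\log n)^2/2}\xrightarrow[j\to\infty]{}0 .
\]
For each $\eta>0$, we get $\P(W_n\ge\eta)\le\P(\mathcal A)+\eta^{-1}\E[W_n;\mathcal A^c]\to0$ along this sequence of times. Hence $W_\infty=0$.\qed

\begin{rem}
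If $\dim G\le2$, the walk is recurrent. For each $\beta>0$, we then have $\sigma^2U_L>1$ for some $L$, and \eqref{e:L2} gives $\E[W_{jL}^2]\ge(\sigma^2U_L)^j$. Since $b_T(2)\ge\E[W_T^2]/|B(T)|$, Lemma~\ref{l:strong} applies with $k=2$. So $\beta_c(G)=0$.
\end{rem}

\section{Proof of Theorem~\ref{t:strict}}\label{s:strict}

Part (i) is Theorem~\ref{t:main} for the constant sequence. For part (ii), we first need to get past $\beta_2$.

\subsection{Moments at the $L^2$ threshold}

We compare the polymer with a disordered pinning model, as in \cite[Section 1.4]{BS} and \cite{JL3}. We then use fractional moments and a change of measure, as in \cite{DGLT}.

\begin{lemma}\label{l:pin}
If $\dim G\ge4$ and $\beta_2(G)<\infty$, then $(W_n)$ is bounded in $L^{1.95}$ at $\beta=\beta_2(G)$.
\end{lemma}

\begin{proof}
Let $\theta=0.95$. By transitivity, the meeting times $\tau_1<\tau_2<\cdots$ of two independent walks from $o$ form a terminating renewal process. Its inter-arrival law satisfies $K(t)\le P^{2t}(o,o)\le At^{-2}$, and has total mass $U/(1+U)$. At $\beta_2$ we have $\sigma^2U=1$. So, with $m=1+\sigma^2$, the measure $\widehat K=mK$ is a probability.

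Under $\tP$, the weights $\hat\xi_t=\xi_{t,X_t}$ are i.i.d.\ with mean $m$, and are independent of $X$. Averaging over everything else by Jensen's inequality,
\[
\E[W_n^{1+\theta}]=\tE[W_n^\theta]\le\tE[Y_n^\theta],\qquad
Y_n=\bE^{\otimes2}\Big[\prod_{i:\,\tau_i\le n}\hat\xi_{\tau_i}\Big].
\]
Fix $N$, and let $w(t)=\bE^{\otimes2}\big[\prod_{i\le N}\hat\xi_{\tau_i};\,\tau_N=t\big]$. Then $\tE[w(t)]=\widehat K^{*N}(t)$. Decompose $Y_n$ according to $\tau_N$. The part where $\tau_N>n$ has mean at most $m^N$. Thus $y_n=\max_{n'\le n}\tE[Y_{n'}^\theta]$ satisfies
\[
y_n\le m^{N\theta}+\rho\,y_n,\qquad \rho=\sum_t\tE[w(t)^\theta].
\]
We finish by showing that $\rho\to0$ as $N\to\infty$.

\emph{Times $t\le N^{3/2}$.} As $\hat\xi$ is not constant, there is $a$ such that $q_1=\tE[\hat\xi;\hat\xi>a]/m$ is larger than $q_0=\tP(\hat\xi>a)$. Let $\mathcal A_t$ be the event that $\hat\xi_s>a$ for at least $q_0t+(q_1-q_0)N/2$ values of $s\le t$. By Hoeffding's inequality, $\tP(\mathcal A_t)\le e^{-c\sqrt N}$. For fixed $\tau_1<\dots<\tau_N=t$, tilting by $m^{-N}\prod_i\hat\xi_{\tau_i}$ keeps the weights independent and raises the mean count by $(q_1-q_0)N$. So we also have $\tE[w(t);\mathcal A_t^c]\le e^{-c\sqrt N}$. By H\"older's inequality,
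\[
\tE[w(t)^\theta]\le\tE[w(t)]^\theta\,\tP(\mathcal A_t)^{1-\theta}+\tE[w(t);\mathcal A_t^c]^\theta\le2e^{-c(1-\theta)\sqrt N}.
\]
The sum of these terms over $t\le N^{3/2}$ tends to $0$.

\emph{Times $t>N^{3/2}$.} The law $\widehat K$ has a finite moment of order $0.9$, so $\widehat K^{*N}((s,\infty))\le CNs^{-0.9}$. By Jensen's and H\"older's inequalities,
\[
\sum_{s<t\le2s}\tE[w(t)^\theta]\le(s+1)^{1-\theta}(CNs^{-0.9})^\theta\le C'N^{0.95}s^{-0.805}.
\]
Summing over $s=2^iN^{3/2}$, $i\ge0$, gives $O(N^{-1/4})$.
\end{proof}

\subsection{Strict inequalities}

\begin{proof}[Proof of Theorem~\ref{t:strict}(ii)]
Let $q=1+2/k$ and $\beta^*=\beta_q(G)<\infty$. Since $\dim G\ge4$, we have $U<\infty$, so $0<\beta_2\le\beta^*<\infty$. Lemma~\ref{l:pin}, followed by Lemma~\ref{l:weak} applied to $G$ itself, gives $\beta_{1.95}>\beta_2$. Hence $\beta^*>\beta_2$.

For $\beta<\beta^*$, we have $b_T(q)\le1$ for all $T$. By continuity, this remains true at $\beta^*$. Choose $p$ with $1+2/(k+1)<p<q$. By Lemma~\ref{l:local}, $(W_n)$ is bounded in $L^p$ at $\beta^*$. Since $\dim G\ge k+1$, Lemma~\ref{l:weak} shows that it is still bounded in $L^p$ at some $\beta'>\beta^*$. Thus $\beta^*<\beta_p\le\beta_{1+2/(k+1)}\le\beta_c$.
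\end{proof}

The next estimate gives the ratio in Example~1.

\begin{prop}\label{p:gap}
Let $\omega$ be a standard Gaussian, and fix $p\in(1,2]$. As $d\to\infty$,
\[
\beta_p(\Z^d)^2=\frac2p\log d+O(1),\qquad \beta_c(\Z^d)^2\sim2\log d .
\]
\end{prop}

\begin{proof}
Here $\E[\xi^p]=e^{p(p-1)\beta^2/2}$. The necessary condition $b_1(p)=(2d)^{1-p}\E[\xi^p]\le1$ gives $\beta_p^2\le\frac2p\log(2d)$.

For the lower bound, fix an integer $m>1/(p-1)$. Let $\phi=\frac1d\sum_{i\le d}\cos\vartheta_i$, with independent uniform angles $\vartheta_i$. For $t\ge2$, Fourier inversion and Cauchy--Schwarz give
\[
\sup_xP^t(o,x)\le E|\phi|^t\le C_m\,t^{-m}\,E[\phi^4]^{1/2}\,E\big[(1-|\phi|)^{-2m}\big]^{1/2}.
\]
We have $E[\phi^4]\le C/d^2$. The moments $E[(1\pm\phi)^{-2m}]$ are finite for $d>4m$, and nonincreasing in $d$ by Jensen's inequality. So $\sup_xP^t(o,x)\le C'd^{-1}t^{-m}$ for all $t\ge1$ and $d>4m$. Hence $\rho_0\le C''d^{1-p}\,\E[\xi^p]$, and Lemma~\ref{l:renewal} gives $\beta_p^2\ge\frac2p\log d-O(1)$. The statement on $\beta_c=\sup_{p>1}\beta_p$ follows.
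\end{proof}

\section{Unbounded dimension}\label{s:infty}

In this regime, we use the derivative of $b_n$ at $p=1$, as in the entropy condition for multiplicative cascades \cite{KP}. Put
\[
s_n(\beta)=\sum_x\E[Z_n(x)\log Z_n(x)]=\tE[\log Z_n(X_n)].
\]
Under $\tP$, the array $\log Z_{n-m}^{m,X_m}(X_n)$ is superadditive and stationary, and is independent over disjoint time intervals. Also $s_n\le n\,\E[\xi\log\xi]$. By the subadditive ergodic theorem \cite{Li},
\[
\tfrac1n\log Z_n(X_n)\longrightarrow s(\beta):=\lim_n s_n(\beta)/n\qquad\tP\text{-almost surely.}
\]

\begin{lemma}\label{l:ent}
If $s(\beta)<0$, then weak disorder holds.
\end{lemma}

\begin{proof}
Decompose each path at its last meeting with the spine:
\[
W_n=\sum_{m=0}^nZ_m(X_m)\,R_{m,n}.
\]
Here $R_{m,n}$ is the weight of the paths from $(m,X_m)$ that avoid the spine during $(m,n]$. Given the spine and $\F_m$, it has mean at most $1$. Let $c=|s(\beta)|/2$, and let $\mathcal A_K$ be the event that $Z_m(X_m)\le Ke^{-cm}$ for all $m$. Then $\tP(\mathcal A_K)\to1$ as $K\to\infty$, and $\tE[W_n;\mathcal A_K]\le K/(1-e^{-c})$. So $\E[W_n;W_n\ge v]=\tP(W_n\ge v)$ tends to $0$ as $v\to\infty$, uniformly in $n$. The martingale is therefore uniformly integrable.
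\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:infty}]
Let $0<\beta<\beta_c(G)$. By Lemma~\ref{l:Lp}, $(W_n)$ is bounded in $L^p$ on $G$ for some $p\in(1,2]$. Choose $k$ with $p>1+2/k$. For large $n$ we have $\dim G_n\ge k$, and Lemma~\ref{l:weak} gives $\beta_c(G_n)>\beta$.

Now assume that $h=\lim H_n/n>0$ on $G$, and let $\beta>\beta_0>\beta_c(G)$. By Lemma~\ref{l:ent}, $s(\beta_0)\ge0$. Since $\sum_x\Ent Z_n(x)=s_n+H_n$, Lemma~\ref{l:sprinkle} gives
\[
s(\beta)+h\ge(1+\delta)\big(s(\beta_0)+h\big).
\]
So $s(\beta)>0$, and $s_T(\beta)>0$ for some $T$. The function $p\mapsto b_T(p)$ is convex, equals $1$ at $p=1$, and has derivative $s_T(\beta)$ there. Hence $b_T(p)>1$ for every $p>1$. This holds on every graph with the same ball of radius $T$ as $G$. By \eqref{e:super} and Lemma~\ref{l:Lp}, strong disorder holds on such a graph. Thus $\beta_c(G_n)\le\beta$ for large $n$.
\end{proof}

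\begin{proof}[Proof of Corollary~\ref{c:iff}]
The volume bound of Lemma~\ref{l:heat} passes to local limits, so $\limsup\dim G_n\le\dim G$. It suffices to consider subsequences along which the dimension is constant or tends to infinity. If it tends to $\dim G$, then $\beta_c(G_n)\to\beta_c(G)$, by Theorems~\ref{t:main} and~\ref{t:strict}(i) or by Theorem~\ref{t:infty}. If it equals $k$ with $3\le k<\dim G$, the limit is strictly smaller than $\beta_c(G)$, by Theorems~\ref{t:main} and~\ref{t:strict}(ii). If it is at most $2$, then $\beta_c(G_n)=0$, whereas $\beta_c(G)\ge\beta_2(G)>0$.
\end{proof}

\end{document}
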